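\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.0cm]{geometry}
\usepackage{enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{conj}[lem]{Conjecture}
\newtheorem{prob}[lem]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\Aut{\mathrm{Aut}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\w{\omega}

\begin{document}
\title{On affine equivalence of monomial rotation symmetric Boolean functions and Cusick's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Boolean function is \emph{monomial rotation symmetric} (MRS) if it is the sum of the cyclic shifts of one monomial. Quadratic MRS functions were classified up to affine equivalence in 2009. In 2011, Cusick classified cubic MRS functions under the permutations of the variables that preserve rotation symmetry, and conjectured that arbitrary affine transformations give the same classes.

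We prove this conjecture for every number $n$ of variables. The cubic MRS functions defined by two subsets $S,T$ of $\Z_n$ are affine equivalent if and only if $T=uS+c$ for a unit $u$ and an element $c$ of $\Z_n$, and this remains true if terms of lower degree are ignored. We obtain the same classification in every degree $d\geq4$, provided that the prime divisors of $n$ exceed a fixed power of $d$.
\bigskip

\noindent{\bf Keywords:} Boolean function, rotation symmetry, affine equivalence, alternating form, semiregular group.\\
{\bf 2020 Mathematics Subject Classification:} 94D10, 15A75, 20B25.
\end{abstract}

\section{Introduction}

All vector spaces in this paper are over $\F_2$. A Boolean function in $n$ variables is a map $\F_2^n\to\F_2$. We index its variables by $\Z_n$ and identify it with the unique multilinear polynomial that represents it. For $B\subseteq\Z_n$, write $x^B=\prod_{i\in B}x_i$.

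\subsection{MRS functions and their equivalences}

Let $S$ be a $d$-subset of $\Z_n$. The distinct translates $S+i$ are the \emph{blocks} of $S$, and
\[f_S=\sum_{B\text{ a block of }S}x^B\]
is the \emph{monomial rotation symmetric} (MRS) function of degree $d$ defined by $S$. Rotation symmetric functions have been studied extensively in cryptography since Pieprzyk and Qu~\cite{PQ} used them for fast hashing.

\begin{defi}
Let $S$ and $T$ be $d$-subsets of $\Z_n$.
\begin{itemize}
\item $S$ and $T$ are \emph{similar} if $T=uS+c$ for some unit $u$ and some element $c$ of $\Z_n$.
\item $f_S$ and $f_T$ are \emph{affine equivalent} if $f_T(x)=f_S(Ax+b)$ for some $A\in\mathrm{GL}(n,2)$ and $b\in\F_2^n$.
\item $f_S$ and $f_T$ are \emph{weakly equivalent} if $f_T(x)+f_S(Ax+b)$ has degree less than $d$ for some such $A$ and $b$.
\end{itemize}
\end{defi}

If $S$ and $T$ are similar, then a permutation of the variables takes $f_S$ to $f_T$. So each of these three relations implies the next.

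\subsection{Affine equivalence of cubic MRS functions}

Kim, Park and Hahn~\cite{KPH} determined the affine equivalence classes of quadratic MRS functions; see also~\cite{CC}. Cusick~\cite{C1} described the similarity classes in the cubic case, and proposed the following.

\begin{conj}[Cusick~\cite{C1}]\label{conj}
Two cubic MRS functions $f_S$ and $f_T$ in $n$ variables are affine equivalent only if $S$ and $T$ are similar.
\end{conj}

The closest earlier result concerns permutations of the variables. Cusick~\cite{C2} proved that if an arbitrary permutation takes $f_S$ to $f_T$, then $S$ and $T$ are similar. This also follows from a theorem of Wiedemann and Zieve~\cite{WZ} on circulant matrices. The classes under permutations have been counted for various $n$ in~\cite{CCS,C1,CB}. To our knowledge, the conjecture itself has remained open. Our first theorem proves it in a stronger form.

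\begin{theorem}\label{cubic}
For $3$-subsets $S$ and $T$ of $\Z_n$, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $S$ and $T$ are similar.
\item $f_S$ and $f_T$ are affine equivalent.
\item $f_S$ and $f_T$ are weakly equivalent.
\end{enumerate}
\end{theorem}

In particular, the known counts of cubic classes under permutations are counts of affine equivalence classes.

\subsection{MRS functions of higher degree}

For larger sets, even equivalence under a permutation need not imply similarity~\cite{WZ}. Some hypothesis is therefore needed, and it is enough to exclude small prime divisors of $n$.

\begin{theorem}\label{higher}
Let $d\geq4$, and suppose that every prime divisor of $n$ exceeds $d^{350}$. Then statements {\rm(1)--(3)} of Theorem~\ref{cubic} are equivalent for all $d$-subsets $S$ and $T$ of $\Z_n$.
\end{theorem}

We have not tried to optimise the exponent, and the following problem remains.

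\begin{prob}
For each $d\geq4$, determine the integers $n$ for which the conclusion of Theorem~\ref{higher} holds.
\end{prob}

Both proofs study the directions in which the derivative of the leading form has small rank. Section~\ref{sec2} sets this up and proves Theorem~\ref{higher} by a conjugacy argument for the rotation group. Section~\ref{sec3} treats cubic functions for all $n$ and proves Theorem~\ref{cubic}. No computer calculation is used.

We write $V=\F_2^n$, with standard basis $e_i$ $(i\in\Z_n)$. The \emph{support} of $v=\sum v_ie_i$ is $\{i: v_i=1\}$, and the \emph{weight} of $v$ is the size of its support.

\section{Alternating forms of MRS functions}\label{sec2}

\subsection{Preliminaries}

The exterior algebra of $V^*$ is $\Lambda=\F_2[x_i: i\in\Z_n]/(x_i^2: i\in\Z_n)$. For $v\in V$, put $\partial_v=\sum v_i\,\partial/\partial x_i$. A homogeneous element $\w\in\Lambda$ of degree $d$ is identified with the alternating form $\w(w_1,\dots,w_d)=\partial_{w_1}\cdots\partial_{w_d}\w$. Two forms are \emph{equivalent} if a linear isomorphism takes one to the other. We always assume $d\geq3$, and use the following notation.
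\begin{itemize}
\item $\w_S$: the polynomial $f_S$, regarded as an element of $\Lambda$.
\item $r(v)$: the \emph{rank} of $v$, that is, the codimension of $\{w\in V:\partial_w\partial_v\w=0\}$.
\item $\rho$: the least rank of a nonzero vector. The form is \emph{nondegenerate} if $\rho>0$.
\end{itemize}
The value $\w_S(w_1,\dots,w_d)$ is the $d$-fold finite difference of $f_S$ in the directions $w_1,\dots,w_d$. Hence weakly equivalent functions have equivalent forms. For both theorems, it suffices to show that $S$ and $T$ are similar whenever $\w_S$ and $\w_T$ are equivalent.

A direct sum $V=V_1\oplus V_2$ is \emph{orthogonal} if $\partial_v\partial_w\w=0$ for all $v\in V_1$ and $w\in V_2$. The form is \emph{indecomposable} if there is no such sum with both summands nonzero. Since $d\geq3$, we have
\begin{equation}\label{add}
r(v+w)=r(v)+r(w)
\end{equation}
whenever $\partial_v\w$ and $\partial_w\w$ involve disjoint sets of variables in some basis. This applies in particular to vectors in different orthogonal summands.

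Let $m$ be the order of $\langle S-S\rangle$, and call $S$ \emph{connected} if $m=n$. In general $S=s+(n/m)S_0$ for some $s\in S$ and a connected subset $S_0$ of $\Z_m$, which we call the \emph{core} of $S$. Then $\w_S$ is an orthogonal sum of $n/m$ copies of $\w_{S_0}$. Every unit of $\Z_m$ lifts to a unit of $\Z_n$, so sets with similar cores are similar. The next lemma uses a standard argument for forms of higher degree (compare~\cite{Har}).

\begin{lem}\label{core}
Suppose that $\w_S$ and $\w_T$ are equivalent, and that $\w_{S_0}$ and $\w_{T_0}$ are nondegenerate and indecomposable. Then $S_0$ and $T_0$ lie in the same group $\Z_m$, and $\w_{S_0}$ and $\w_{T_0}$ are equivalent.
\end{lem}

\begin{proof}
The projection onto an orthogonal summand can be moved from any argument of $\w$ to any other without changing the value. For two such projections $P$ and $Q$, this gives
\[\w(PQu,v,w,\dots)=\w(u,Pv,Qw,\dots)=\w(QPu,v,w,\dots).\]
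If $\w$ is nondegenerate, then $PQ=QP$. Thus any two orthogonal decompositions have a common refinement, and the indecomposable summands of $\w$ are unique.
\end{proof}

We need two facts on sumsets. Let $p$ be the least prime divisor of $n$. Kneser's theorem~\cite{Kn} implies that
\begin{equation}\label{kneser}
|A+B|\geq\min\{p,\ |A|+|B|-1\}
\end{equation}
for nonempty $A,B\subseteq\Z_n$. The second fact is of a well-known kind (see~\cite{BDS}).

\begin{lem}\label{unique}
Let $A,B\subseteq\Z_n$ be nonempty and not both singletons. If $p>2^{|A|+|B|}$, then at least two elements have a unique expression $a+b$ with $a\in A$ and $b\in B$.
\end{lem}

\begin{proof}
Take the free abelian group on the disjoint union of $A$ and $B$, and impose every nontrivial relation $a+b=a'+b'$ that holds in $\Z_n$. The rows of the relation matrix have length $2$. By Hadamard's inequality, the torsion subgroup of the resulting group has order at most $2^{|A|+|B|}$. The natural map to $\Z_n$ therefore factors through the torsion-free quotient, which can be totally ordered. In this order, $\max A+\max B$ and $\min A+\min B$ give the required elements.
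\end{proof}

\subsection{Vectors of small rank}

For the rest of this section, let $d\geq4$ and $p>d^{350}$. Let $S$ be a connected $d$-subset of $\Z_n$, and put $\w=\w_S$ and $D=S-S$. A pair $\{s,s'\}\subseteq S$ is \emph{good} if $S$ is the only block containing $S\setminus\{s,s'\}$. Let $G$ consist of $0$ and the differences $\pm(s-s')$ of the good pairs.

\begin{lem}\label{good}
There is a good pair, and $|D|\leq|G|+12$.
\end{lem}

\begin{proof}
Put $\nu(t)=|S\setminus(S+t)|$. For $t\neq0$, the set $S$ is a union of $\nu(t)\geq1$ maximal progressions with difference $t$. Suppose that $\nu(t)=1$ for some $t$. Then $S$ is a progression, and its two ends lie together in no other block. Every pair avoiding the ends is good, so $|D|\leq|G|+4$.

Suppose now that $\nu(t)\geq2$ for all $t\neq0$. Let $Y=\{t:\nu(t)\leq2\}$ and $y=|Y|-1<d^2$. A pair that is not good equals $S\setminus(S+t)$ for some nonzero $t\in Y$, so there are at most $y$ such pairs. The function $\nu$ is subadditive. By~\eqref{kneser}, for $1\leq j\leq d/2$ there are at least $jy$ nonzero elements $t$ with $\nu(t)\leq2j$. Therefore
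\[d(d-1)=\sum_{t\neq0}(d-\nu(t))\geq y\sum_{1\leq j\leq d/2}(d-2j)\geq y\,\frac{d(d-2)}4.\]
Hence $y\leq6$, and $|D|\leq|G|+12$. If $d\geq5$, there are more than six pairs, so one is good. If $d=4$, then Lemma~\ref{unique} for $S$ and $-S$ gives a pair in $S$ lying in only one block, and its complement in $S$ is good.
\end{proof}

Call a nonzero vector $v$ \emph{short} if $r(v)\leq\rho+12$. Equivalences of forms preserve short vectors.

\begin{lem}\label{short}
The form $\w$ is nondegenerate and indecomposable. Every $e_i$ is short, and every short vector has weight at most $50$.
\end{lem}

\begin{proof}
Let $v\neq0$ have support $X$, and suppose that $r(v)\leq|G|+23$. If $\partial_w\partial_v\w=0$, then the translates of the good pairs give $v_iw_j=v_jw_i$ whenever $i-j\in G$. Join two points of $X$ if their difference lies in $G\setminus\{0\}$. Let $\kappa$ be the number of components of this graph, let $X_0$ be its set of isolated points, and put $X'=(X+G)\setminus X$. Then $w$ vanishes on $X'$ and is constant on each component. Thus
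\[r(v)\geq|X'|+|X|-\kappa\geq|X'|+\tfrac12|X\setminus X_0|.\]
As $X_0+(G\setminus\{0\})\subseteq X'$, we get $|X|\leq2r(v)$, and so $|X|+|G|<p$. Now~\eqref{kneser} gives $|X'|\geq|G|-1$ and $|X'|\geq|X_0|+|G|-2$. It follows that
\[r(v)\geq|G|-1\quad\text{and}\quad r(v)\geq|G|-2+\tfrac12|X|.\]
The second inequality gives $|X|\leq50$. The first, with Lemma~\ref{good}, gives
\[0<|G|-1\leq\rho\leq r(e_i)\leq|D|-1\leq|G|+11.\]
This proves everything except indecomposability.

Let $P$ be the projection onto an orthogonal summand, and suppose that $l$ lies in the support of $Pe_i$. Choose a block $\{l,j,k_1,\dots,k_{d-2}\}$ which is the only one containing $k_1,\dots,k_{d-2}$. Then
\[1=\w(Pe_i,e_j,e_{k_1},\dots)=\w(e_i,Pe_j,e_{k_1},\dots)=\w(e_i,e_j,Pe_{k_1},\dots).\]
The second expression forces $i\in\{l,j\}$, and the third forces $i\neq j$. So $P$ is diagonal. Its diagonal entries are constant on each block, and $S$ is connected, so $P$ is $0$ or the identity.
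\end{proof}

\subsection{Proof of Theorem~\ref{higher}}

Let $\tau$ be the rotation $e_i\mapsto e_{i+1}$, and let $R=\langle\tau\rangle$. Let $\Aut(\w)$ be the stabiliser of $\w$ in $\mathrm{GL}(V)$. We shall adjust a given equivalence so that it normalises $R$. This is the method of Babai~\cite{Bab} for isomorphisms of Cayley objects. Its combination with Hall subgroups is familiar for connected Cayley graphs of small valency; see~\cite{Li}.

\begin{lem}\label{hall}
Every subgroup of $\Aut(\w)$ of order $n$ is conjugate to $R$ in $\Aut(\w)$.
\end{lem}

\begin{proof}
Call a short vector $v$ an \emph{atom} if it is not a sum of nonzero vectors $v',v''$ with $r(v)=r(v')+r(v'')$. By induction on rank, every short vector is a sum of atoms. So the atoms span $V$. Let $\Gamma$ be the graph on the atoms in which $v$ and $w$ are adjacent if $\partial_v\partial_w\w\neq0$. Then $\Aut(\w)$ acts faithfully on $\Gamma$. The graph is connected, since otherwise its components would span the summands of an orthogonal decomposition.

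If $v$ has support $X$, then $\partial_v\w$ involves only variables in $X+D$. By~\eqref{add}, the support of an atom is therefore connected by steps in $D+D$. It has at most $50$ points, so it can be listed as a sequence of length $50$, starting at any of its points, in which each later term differs from an earlier one by an element of $D+D$. Hence a given point lies in the support of at most
\[Q=(50d^4)^{49}<d^{343}\]
atoms. The valencies of $\Gamma$ are thus at most $50d^2Q<p$. Moreover, $R$ is semiregular on the atoms because $p>50$, and it has at most $Q$ orbits.

An automorphism of $\Gamma$ of prime order at least $p$ that fixes a vertex fixes all its neighbours, which is impossible by connectedness. So all prime divisors of the order of a vertex stabiliser are less than $p$. An orbit of $\Aut(\w)$ on the atoms has length $jn$ with $j\leq Q<p$. It follows that $R$ is a Hall subgroup of $\Aut(\w)$. By Wielandt's theorem~\cite{Wie}, if a finite group has a nilpotent Hall subgroup, then all subgroups of that order are conjugate.
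\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}]
Let $\w_S$ and $\w_T$ be equivalent. By Lemmas~\ref{core} and~\ref{short}, we may assume that $S$ and $T$ are connected. Let $\varphi$ take $\w_T$ to $\w_S$. Then $\varphi R\varphi^{-1}\leq\Aut(\w_S)$. By Lemma~\ref{hall}, after composing $\varphi$ with an automorphism of $\w_S$, we have $\varphi\tau\varphi^{-1}=\tau^u$ for a unit $u$.

Identify $V$ with the group algebra $\F_2[\Z_n]$, and let $\mu$ be its automorphism $e_i\mapsto e_{ui}$. Then $\varphi(w)=a\,\mu(w)$ for all $w$, where $a=\varphi(e_0)$. Putting $b=\mu(\varphi^{-1}(e_0))$, we get $ab=e_0$. By Lemma~\ref{short}, both $a$ and $b$ have weight at most $50$. Lemma~\ref{unique} now shows that both have weight $1$. Thus $\varphi(e_i)=e_{ui+c}$ for some $c$, and $uT+c$ is a block of $S$.
\end{proof}

\section{Cubic MRS functions}\label{sec3}

In this section $S$ is a connected $3$-subset of $\Z_m$, except in the final proof. For a vector $v$ with support $X$, let $M$ be the alternating matrix with entries $M(k,l)=\w_S(v,e_k,e_l)$. Its rank is $r(v)$, which is even. Each point lies in at most three blocks, so $r(e_i)\leq6$.

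\subsection{Some basic properties of cubic forms}

Up to translation, $S=\{0,a,a+b\}$. Put $c=-a-b$. Permuting $a,b,c$ cyclically only translates $S$. For $m\leq4$ there is just one similarity class. For $m\geq5$ we distinguish five types.
\begin{enumerate}[(I)]
\item Two of $a,b,c$ are equal. Then $S$ is similar to $\{0,1,2\}$.
\item One of $a,b,c$ has order $2$. Then $m=2h$, and $S$ is a translate of $\{0,s,h\}$ with $s$ prime to $h$. One of $s$ and $s+h$ is a unit, so $S$ is similar to $\{0,1,h\}$.
\end{enumerate}
In all other cases, $H=\{\pm a,\pm b,\pm c\}$ has six elements, and two points lie in at most one block.
\begin{enumerate}[(I)]
\setcounter{enumi}{2}
\item One of $a,b,c$ is twice another. Then $m\geq7$, and $S$ is similar to $\{0,1,3\}$.
\item $S$ is not of type III, and one of $a,b,c$, say $a$, has order $3$. Then $m=3L$ with $L\geq4$. Indeed, for $m=9$ one of the units $b,c$ would be $\pm2$ times the other, giving type I or III.
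\item All remaining sets.
\end{enumerate}

In types III--V, call $k$ and $l$ \emph{neighbours} if $k-l\in H$. Then $M(k,l)=0$ unless $k$ and $l$ are neighbours, and
\begin{equation}\label{entries}
M(k,k+a)=v_{k-c},\qquad M(k,k+b)=v_{k-a},\qquad M(k,k+c)=v_{k-b}.
\end{equation}
In types IV and V, the only triples from $H$ with sum zero are $\pm(a,b,c)$ and, in type IV, $\pm(a,a,a)$. Suppose that $0\in X$, and put
\[\a=v_{a-b},\qquad\b=v_{b-c},\qquad\g=v_{c-a}.\]
The principal submatrix $M_H$ on $H$ then has nonzero entries only between $H^+=\{a,b,c\}$ and $H^-=\{-c,-a,-b\}$. In these orderings they form the matrix
\begin{equation}\label{hex}
\begin{pmatrix}1&\varepsilon&\a\\ \b&1&0\\0&\g&1\end{pmatrix},
\end{equation}
of determinant $1+\varepsilon\b+\a\b\g$. Here $\varepsilon=v_{a-c}$ in type IV and $\varepsilon=0$ in type V.

\begin{lem}\label{minrank}
We have $\rho=4$ in type {\rm I} with $m\geq6$, $\rho=2$ in type {\rm II}, $\rho\geq4$ in type {\rm III} with $m\geq8$, and $\rho=6$ in type {\rm IV}.
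\end{lem}

\begin{proof}
Let $v\neq0$.

For $S=\{0,1,2\}$ and $m\geq6$, we have
\[M(i,i+1)=v_{i-1}+v_{i+2},\qquad M(i-1,i+1)=v_i,\qquad M(i,i+3)=0.\]
If $v_i=v_{i+3}=1$ for some $i$, then the Pfaffian on $\{i-1,i+1,i+2,i+4\}$ is $1$. Otherwise, choose $i\in X$. Then $v_{i\pm3}=0$, and the Pfaffian on $\{i-2,i-1,i+1,i+2\}$ is $1$. So $r(v)\geq4$, with equality for $v=e_i$.

For $S=\{0,1,h\}$, we have $M(i,i+1)=v_{i+h}$, so $r(v)\geq2$. Put $y_i=x_i+x_{i+h}$ and $z_i=e_i+e_{i+h}$. Then
\begin{equation}\label{typeII}
\w_S=\sum_{i=0}^{h-1}x_ix_{i+h}y_{i+1},\qquad\partial_{z_i}\w_S=y_iy_{i+1},
\end{equation}
and hence $r(z_i)=2$.

For $S=\{0,1,3\}$ and $m\geq8$, suppose that $r(v)\leq2$ and $0\in X$. The Pfaffian on $\{1,3,-3,-2\}$ is $1+v_{-1}M(3,-3)$, so $-1\in X$. The same holds at every point of $X$, and so $X=\Z_m$. But then the Pfaffian on $\{0,1,2,3\}$ is $1$.

In type IV, put $g=b-a$. Then $a-c=g$, $a-b=c-a=-g$ and $b-c=2g$. If $r(v)<6$, then~\eqref{hex}, applied at each $x\in X$, gives $v_{x+2g}(v_{x+g}+v_{x-g})=1$. Hence $X+2g=X$. This gives $v_{x+g}=v_{x-g}$, a contradiction.
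\end{proof}

\subsection{Rigidity in type V}

\begin{prop}\label{rigid}
If $S$ has type {\rm V}, then the only nonzero vectors of rank at most $6$ are the $e_i$.
\end{prop}

\begin{proof}
Let $r(v)\leq6$ and $0\in X$. For $k\notin H$, record the entries of row $k$ in the columns of $H$ as a formal sum $u_k=\sum_{h\in H}M(k,h)[h]$. The neighbours of points of $H$ outside $H\cup\{0\}$ are the values of twelve expressions: $\pm2a,\pm2b,\pm2c$ and the six differences of distinct elements of $H^+$. None of these lies in $H\cup\{0\}$. By~\eqref{entries}, their contributions to the $u_k$ are
\begin{equation}\label{contrib}
\begin{aligned}
2a&:\ v_{a-c}[a], &\qquad a-c&:\ v_{2a}[a]+v_{-2c}[-c],\\
-2c&:\ v_{a-c}[-c], &\qquad a-b&:\ v_{-b}[a]+v_a[-b],
\end{aligned}
\end{equation}
and the cyclic images of these. When expressions have the same value, their contributions are added.

Comparing the twelve expressions, we find that a coincidence occurs only if one of $a,b,c$ has order $4$, or two of them have equal doubles, or one is three times another. Since $\Z_m$ has at most one involution, at most one relation of the first two kinds holds. Up to similarity, there are thus two cases.

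\smallskip
\noindent{\bf Case A.} The only coincidences, if any, are $2a=-2a$, or else $2a=2b$, $-2a=-2b$ and $a-b=b-a$.

\smallskip
\noindent{\bf Case B.} $(a,b,c)=(1,3,-4)$. Here $m\geq13$, as $S$ has type V. We have $\a=v_{-2}$, $\b=v_7$, $\g=v_{-5}$ and
\[M(k,k+1)=v_{k+4},\qquad M(k,k+3)=v_{k-1},\qquad M(k,k+4)=v_{k+1}.\]
The contributions are
\begin{equation}\label{table}
\begin{aligned}
2&:\ v_5[1]+v_6[3]+\a[-1], &\qquad -2&:\ v_2[-1]+v_{-3}[1]+v_1[-3],\\
5&:\ v_2[1]+v_8[4], & -5&:\ v_{-1}[-4]+v_{-4}[-1],\\
6&:\ v_2[3], & -6&:\ v_{-7}[-3],\\
7&:\ v_4[3]+v_3[4], & -7&:\ v_{-8}[-4]+v_{-6}[-3],\\
8&:\ v_5[4], & -8&:\ v_{-7}[-4].
\end{aligned}
\end{equation}

\smallskip
\noindent{\bf Step 1.} \emph{After translating $v$, we may assume that $\a\b\g=0$.}

Otherwise $X$ is invariant under $\langle a-b,b-c\rangle$. Then $M_H$ is singular, and its nonzero null vectors are the indicator vectors of $H^+$, $H^-$ and $H$. As $M$ is symmetric of rank at most $6$, its six columns indexed by $H$ are dependent. So for one of these three sets, every $u_k$ has an even number of terms in that set. In Case A, this is contradicted by $u_{2c}=[c]$ and $u_{-2c}=[-c]$. In Case B we have $X=\Z_m$, and it is contradicted by $u_0=\sum_{h\in H}[h]$ and $u_2=[1]+[3]+[-1]$.

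\smallskip
Now $M_H$ is invertible and $M$ has rank $6$. The Schur complement of $M_H$ is zero, that is,
\begin{equation}\label{schur}
M(k,l)=\langle u_k,u_l\rangle\qquad(k,l\notin H),
\end{equation}
where the pairing has matrix $M_H^{-1}$. By~\eqref{hex}, this pairing vanishes within $H^+$ and within $H^-$, and it satisfies
\[\langle[a],[-c]\rangle=1,\qquad\langle[a],[-a]\rangle=\b,\qquad\langle[a],[-b]\rangle=\b\g\]
and the cyclic images of these equations. If $u_k=0$, then the whole of row $k$ is zero. By~\eqref{entries}, we therefore have
\begin{equation}\label{kill}
u_k=0\ \Longrightarrow\ \text{no neighbour of $k$ lies in $X$}.
\end{equation}
It suffices to show that $X$ contains no point of $H$ and none of the twelve expressions. For then every $u_k$ is zero, and $M$ is nonzero on exactly three unordered pairs, whereas by~\eqref{entries} it is nonzero on $3|X|$ pairs.

\smallskip
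\noindent{\bf Step 2.} \emph{Case A.}

Put $\a'=v_{b-a}$, $\b'=v_{c-b}$ and $\g'=v_{a-c}$. The pairs $(2a,-2c)$, $(2c,-2b)$ and $(2b,-2a)$ are not pairs of neighbours. If $2a\neq2b$, then~\eqref{schur} for these pairs gives $\g'=\b'=\a'=0$ in turn. If $2a=2b$, then $\a'=\a$, and the three equations are
\[\g'(1+\a\g)=0,\qquad\b'(1+\a\b)=0,\qquad\a+\g'\a\b+\b'\a\g+\b'\g'\b\g=0.\]
If $\g'=1$, then $\a=\g=1$, so $\b=0$ and $\b'=0$, and the third equation fails. Likewise $\b'=1$ is impossible. So again $\a'=\b'=\g'=0$.

Thus $u_k=0$ for $k\in\{\pm2a,\pm2b,\pm2c\}$. By~\eqref{kill}, $X$ contains no point of $H$ and none of the six differences. By~\eqref{contrib}, $u_{b-c}=u_{c-a}=0$, and also $u_{a-b}=0$ unless $2a=2b$. In either event, \eqref{kill} removes all of $\pm2a,\pm2b,\pm2c$ from $X$.

\smallskip
\noindent{\bf Step 3.} \emph{Case B with $m\geq14$.}

The pairing is given by
\begin{gather*}
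\langle[1],[4]\rangle=\langle[3],[-1]\rangle=\langle[-4],[-3]\rangle=1,\\
\langle[1],[-1]\rangle=\b,\quad\langle[3],[-3]\rangle=\g,\quad\langle[-4],[4]\rangle=\a,\\
\langle[1],[-3]\rangle=\b\g,\quad\langle[3],[4]\rangle=\g\a,\quad\langle[-4],[-1]\rangle=\a\b.
\end{gather*}
We first show that $v_{-7}=\g=0$, applying~\eqref{schur} to the pairs indicated.
\begin{itemize}
\item Let $m\geq16$. The pair $(-8,-6)$ gives $v_{-7}=0$. Then $u_{-6}=0$, and $\g=0$ by~\eqref{kill}.
\item Let $m=15$. The pairs $(-6,-2)$ and $(6,7)$ give $\g=v_{-7}v_{-3}\b\g$ and $\g=v_2v_3\g\a$. So $\g=0$, and then $(-8,-6)$ gives $v_{-7}=0$.
\item Let $m=14$, so that $v_{-7}=\b$. The pairs $(6,-6)$, $(5,6)$ and $(-6,-5)$ give
\[\b+v_2\b\g+v_2v_5\g\a+v_5\a\b=0,\qquad\g=v_8\a(v_2\g+\b),\qquad\a=v_{-1}(\b+v_5\a).\]
If $\g=1$, then the second equation gives $\a=1$, hence $\b=0$ and $v_2=1$. The third gives $v_5=1$, and the first fails. So $\g=0$. If $\b=1$, then the first equation gives $v_5=\a=1$, and the third fails.
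\end{itemize}
Now $u_6=v_2[3]$ and $u_{-6}$ is a multiple of $v_5[4]$. The pair $(-2,6)$ gives $v_2=0$. Hence $u_6=0$, so $v_5=0$ and $u_{-6}=0$. By~\eqref{kill}, $X$ avoids $\pm2,\pm3,\pm5,\pm7$. The pair $(2,5)$ then gives $v_1=0$, so $u_{-2}=0$ and $v_{-1}=v_{-6}=0$. Next $u_8=0$, where for $m=15$ we use $v_{-8}=v_7$. Using~\eqref{kill} and~\eqref{table} alternately, we obtain
\[v_4=0,\quad u_{-8}=0,\quad v_{-4}=0,\quad u_{-5}=0,\quad v_{-8}=0,\quad u_7=0,\quad v_6=v_8=0.\]

\smallskip
\noindent{\bf Step 4.} \emph{Case B with $m=13$.}

Multiplication by $3$ permutes $a,b,c$ cyclically, so we may assume that $\b=v_{-6}=0$. The expressions $\pm5$ and $\pm6$ coincide with $\mp8$ and $\mp7$, respectively. From~\eqref{table} and~\eqref{schur} we obtain
\[\begin{aligned}
(2,5)&:\ v_1=\g(v_5+\a v_6), &\qquad (5,6)&:\ v_{-4}=\a\g(v_2+v_5),\\
(2,-5)&:\ v_5=v_6v_{-4}+\a\g v_5v_6, & (6,-5)&:\ \a v_5=v_2v_{-4}+\a\g v_2v_5,\\
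(6,-2)&:\ v_2=v_1(\g v_2+v_5), & (5,-2)&:\ v_1v_6=\g v_{-3},\\
(5,-6)&:\ v_6=v_3(v_2+\a v_6)+\a\g v_4.
\end{aligned}\]
Substituting for $v_{-4}$ in the second line gives $v_5=\a\g v_2v_6$ and $\a v_5=\a\g v_2$.

Suppose that $v_2=1$. Then $(6,-2)$ and $(2,5)$ give $v_1=\g=1$, $v_5=0$ and $\a=1$, contrary to $\a v_5=\a\g v_2$. So $v_2=v_5=0$. Hence $u_6=0$, and $v_3=v_{-3}=v_{-4}=0$ by~\eqref{kill}.

If $v_6=1$, then $(5,-6)$ gives $\a=\g=1$, and $(2,5)$ gives $v_1=1$, contrary to $(5,-2)$. So $v_6=v_1=0$. Then $u_{-2}=0$, whence $v_{-1}=v_{-5}=0$. Finally $u_{-5}=0$, whence $v_{-2}=v_4=0$. Thus $X=\{0\}$.
\end{proof}

\begin{cor*}\end{cor*}
\begin{lem}\label{indec}
If $m\neq4$, then $\w_S$ is nondegenerate and indecomposable. If $m=4$, then $\w_S$ is degenerate.
\end{lem}

\begin{proof}
For $m\neq4$, some pair of points lies in exactly one block. Its translates show that every $v_i$ is an entry of $M$, so $\w_S$ is nondegenerate. A trilinear alternating form in dimension $1$, $2$ or $4$ is always degenerate. This settles $m=4$, and also gives indecomposability for $m\in\{3,5,7\}$.

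Let $m=6$ or $m\geq8$, and let $V=V_1\oplus V_2$ be orthogonal. By~\eqref{add}, a vector of rank less than $2\rho$ lies in $V_1$ or $V_2$. Outside type II, this applies to every $e_i$, by Lemma~\ref{minrank} and Proposition~\ref{rigid}. The three basis vectors of a block lie in the same summand, and $S$ is connected, so one summand is $V$.

In type II, \eqref{typeII} shows that $z_i$ and $z_i+z_{i+1}$ have rank $2$. So all the $z_i$ lie in one summand, say $V_1$. For $w\in V_2$ we get $\partial_w(y_iy_{i+1})=0$ for all $i$. Then every $y_i$ vanishes on $w$, and $w$ lies in the span of the $z_i$. Hence $V_2=0$.
\end{proof}

\subsection{Types I, III and IV}

For a cubic form $\w=\sum_{B\in\mathcal B}x^B$, let $\w^{[j]}$ be the sum of the monomials $x^{B_1\cup\dots\cup B_j}$ over all sets of $j$ pairwise disjoint members of $\mathcal B$. These are the divided powers of $\w$ (see~\cite{Rev}), and they do not depend on the basis.

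\begin{lem}\label{divided}
The map $\w\mapsto\w^{[j]}$ commutes with invertible linear substitutions.
\end{lem}

\begin{proof}
Put $E(\w)=\prod_{B\in\mathcal B}(1+tx^B)=\sum_j\w^{[j]}t^j\in\Lambda[t]$. As $(1+tx^B)^2=1$, we have $E(\w+\w')=E(\w)E(\w')$. It is therefore enough to consider one monomial $x_k\mu$ and a substitution $x_k\mapsto x_k+x_l$. Since $\mu^2=0$, we have $(1+tx_k\mu)(1+tx_l\mu)=1+t(x_k+x_l)\mu$, as required.
\end{proof}

Two disjoint translates of $\{0,1,3\}$ differ by an element outside $\{0,\pm1,\pm2,\pm3\}$. Hence
\begin{equation}\label{pack}
\w_S^{[j]}=0\quad\text{if $S$ has type III and $j>m/4$.}
\end{equation}

\begin{lem}\label{IandIII}
Forms of types {\rm I} and {\rm III} are inequivalent.
\end{lem}

\begin{proof}
Let $T=\{0,1,2\}$, $S=\{0,1,3\}$ and $j=\lfloor m/3\rfloor$, where $m\geq7$. The set $\{0,\dots,3j-1\}$ has three partitions into blocks of $T$ if $3$ divides $m$, and one otherwise. So $\w_T^{[j]}\neq0$. For $m\neq8$ we have $j>m/4$, and~\eqref{pack} applies.

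Let $m=8$, and let $Z$ be the $4$-dimensional space of vectors with $v_i=v_{i+4}$ for all $i$. We claim that, for $\w_S$, every vector of even weight and rank at most $4$ lies in $Z$. The Pfaffian on $\{\pm1,\pm2,\pm3\}$ is
\[v_0(1+v_1v_3+v_2v_7+v_5v_6)+v_4(1+v_5v_7+v_3v_6+v_1v_2).\]
Call $x$ \emph{even} if $x\in X$ and $x$ lies in an even number of blocks contained in $X$. If $r(v)\leq4$, then this Pfaffian and its translates show that $x$ is even exactly when $x+4$ is even.

Suppose that $|X|\in\{2,4,6\}$. If $X$ contains no block, then all its points are even, so $v\in Z$. If $X$ consists of a block and one more point, then it has exactly one even point, which is impossible. Finally, let $X=\Z_8\setminus\{x,y\}$ with $y\neq x+4$. Then $x+4$ lies in exactly two blocks inside $X$, so $x+4$ is even while $x$ is not. This proves the claim.

For $\w_T$, the vectors $e_i$, $e_i+e_{i+1}$ and $e_i+e_{i+4}$ have rank at most $4$. Indeed, for the second all nonzero entries of $M$ lie in the rows and columns $i-1$ and $i+2$, and for the third $M$ is the adjacency matrix of a hexagon.

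Suppose that an equivalence from $\w_T$ to $\w_S$ maps $e_i$ to $w_i$. If $w_i\notin Z$, then $w_i$ has odd weight. So if $w_i,w_k\notin Z$ and $i-k\in\{\pm1,4\}$, then $w_i+w_k\in Z$ by the claim. Four of the $w_i$ form a basis of $V/Z$, and no two of their indices can differ by $\pm1$ or $4$. No four elements of $\Z_8$ have this property.
\end{proof}

\begin{lem}\label{IV}
Let $S$ have type {\rm IV}, and let $T$ have type {\rm III} or {\rm IV}. If $\w_S$ and $\w_T$ are equivalent, then $T$ has type {\rm IV} and is similar to $S$.
\end{lem}

\begin{proof}
Put $K=\langle a\rangle$ and $g=b-a$. Then $g$ generates $\Z_m/K\cong\Z_L$, and the blocks of $S$ are
\[B_q=\bigl((q+K)\setminus\{q\}\bigr)\cup\{q+g\}\qquad(q\in\Z_m).\]
If $B_q$ and $B_{q'}$ are disjoint, then $q'\notin q+K$; if also $q'\in q+g+K$, then $q'=q+g$. Hence there are three partitions of $\Z_m$ into blocks if $Lg=0$, and none otherwise. Thus $\w_S^{[L]}\neq0$ if and only if $Lg=0$.

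Suppose that $T$ has type IV, with corresponding element $g'$. By Lemma~\ref{divided}, the elements $Lg$ and $Lg'$ of $K$ are both zero or both nonzero. So an automorphism of $K$ takes $Lg$ to $Lg'$. It extends to an automorphism of $\Z_m$ taking $g$ to $g'$, and this takes the blocks of $S$ to those of $T$.

Now suppose that $T=\{0,1,3\}$. The sets of $L-1$ disjoint blocks of $S$ are
\[\{B_{q+g},\dots,B_{q+(L-1)g}\}\qquad(q\in\Z_m).\]
Such a set leaves uncovered the triple $\bigl((q+K)\setminus\{q+Lg\}\bigr)\cup\{q+g\}$. These triples are distinct, so $\w_S^{[L-1]}\neq0$. By~\eqref{pack}, we must have $L=4$ and $4g\neq0$. Then $g$ generates $\Z_{12}$, and the uncovered triples are the translates of $\{4g,8g,9g\}$, a set of type IV.

For $T$, the triples left uncovered by three disjoint blocks are the four cosets of $\{0,4,8\}$. The natural isomorphism $\Lambda^9V^*\cong\Lambda^3V$ replaces each monomial by the complementary one. So Lemma~\ref{divided} shows that these two families of triples define equivalent forms on $V^*$. But the first form has $\rho=6$ by Lemma~\ref{minrank}, while the second has $\rho=2$.
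\end{proof}

\subsection{Proof of Theorem~\ref{cubic}}

We use the result on permutations mentioned in the introduction.

\begin{prop}[\cite{C2,WZ}]\label{perm}
Let $S$ and $T$ be $3$-subsets of $\Z_m$. If a permutation of $\Z_m$ maps the blocks of $S$ onto the blocks of $T$, then $S$ and $T$ are similar.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{cubic}]
Only the implication from (3) to (1) needs proof. So let $S,T\subseteq\Z_n$ have equivalent forms. If these forms are degenerate, then both cores lie in $\Z_4$ by Lemma~\ref{indec}, and they are similar. Otherwise, by Lemmas~\ref{core} and~\ref{indec}, we may replace $S$ and $T$ by their cores, which lie in the same group $\Z_m$. For $m\leq5$ there is only one similarity class, so let $m\geq6$.

Suppose that one of the sets, say $S$, has type V. Every $e_i$ has rank at most $6$ for $\w_T$. By Proposition~\ref{rigid}, an equivalence from $\w_T$ to $\w_S$ therefore permutes the standard basis. It then maps blocks to blocks, and Proposition~\ref{perm} applies.

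Now let both sets have types among I--IV. Lemma~\ref{minrank} separates types I, II and IV from one another. It also separates types II and III, since these occur together only for even $m\geq8$. Lemmas~\ref{IandIII} and~\ref{IV} separate type III from types I and IV. Hence $S$ and $T$ have the same type. Each of types I, II and III is a single similarity class, and for type IV the conclusion is Lemma~\ref{IV}.
\end{proof}

\end{document}
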